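\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Sym{{\mathfrak S}}
\def\Alt{{\mathfrak A}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[Irreducibility of skew-growth functions]{Irreducibility and Galois groups of\\ skew-growth functions for dual Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishibe and Saito showed that the skew-growth function of a dual Artin monoid of finite type and rank $l$ has $l$ simple zeros on $(0,1]$. They conjectured that it becomes irreducible once the trivial factors $1-t$ and $1-2t$ are removed. We prove this conjecture for every type and rank. The Galois group of the remaining factor is the hyperoctahedral group for type $A_l$, and the symmetric group for type $B_l$ and the exceptional types. For type $D_l$ it always contains the alternating group, and it is the symmetric group for all large $l$.
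\end{abstract}

\maketitle

\section{Introduction}

We study the arithmetic of the zeros of the {\it skew-growth function} $N_P(t)$ of the {\it dual Artin monoid} (\cite{Be}) of an irreducible finite Coxeter type $P$ of rank $l$. This polynomial has degree $l$. It is the reciprocal of the growth series of the monoid, and also the characteristic polynomial of the lattice of non-crossing partitions of type $P$. Its explicit form is recalled in Appendix I.

The main theorem of Ishibe and Saito \cite{IS} says that $N_P$ has $l$ simple zeros on $(0,1]$, one of which is $t=1$. For the types $A_l$ ($l$ even) and $D_4$, the point $t=1/2$ is a zero as well. Put
\[
\Phi_P(t):=\begin{cases} N_P(t)/(1-t)(1-2t) & \text{for $A_l$ ($l$ even) and $D_4$},\\ N_P(t)/(1-t) & \text{otherwise.}\end{cases}
\]
Three conjectures were stated in \cite{IS}. The second and third were proved there, and the first was left open.

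\medskip
\noindent{\bf Conjecture 1} (\cite{IS}). $\Phi_P$ is irreducible over $\Z$.
\medskip

The goal of this paper is to prove it, and to determine the Galois group $\Gamma_P$ of $\Phi_P$ over $\Q$. We leave aside $A_1$ and $A_2=I_2(3)$, for which $\Phi_P=1$.

\begin{theorem}\label{irr}
Conjecture 1 holds for every type $P$.
\end{theorem}

Thus the non-trivial zeros found in \cite{IS} form a single Galois orbit. In particular, the growth rate of the monoid is an algebraic integer of degree exactly $\deg\Phi_P$.

For type $A_l$ the zeros are symmetric under $t\mapsto1-t$. So $\Gamma_{A_l}$ lies in the hyperoctahedral group $C_2\wr\Sym_m$, where $m=\lfloor(l-1)/2\rfloor$.

\begin{theorem}\label{gal}
{\rm i)} $\Gamma_{A_l}=C_2\wr\Sym_m$ for every $l\ge3$.

{\rm ii)} $\Gamma_P$ is the full symmetric group on the zeros of $\Phi_P$ for $B_l$ $(l\ge2)$, for $D_4$, and for all exceptional and non-crystallographic types.

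{\rm iii)} $\Gamma_{D_l}$ contains the alternating group $\Alt_{l-1}$ for every $l\ge5$. It equals $\Sym_{l-1}$ if there is an odd prime $p$ such that
\begin{equation}\label{test}
v_p\big((l-2)!\big)\ \text{is odd}\quad\text{and}\quad\Big(\frac{-l(3l-4)}{p}\Big)=-1 .
\end{equation}

{\rm iv)} $\Gamma_{D_l}=\Sym_{l-1}$ for all sufficiently large $l$.
\end{theorem}

\begin{remark}{\rm
Part iv), and nothing else, uses the zero-free half-plane for Dirichlet $L$-functions of the recent preprint \cite{O}. We expect that $\Gamma_{D_l}=\Sym_{l-1}$ for every $l\ge5$, but for finitely many $l$ we have not excluded the alternating group.}
\end{remark}

Let us describe what was known. Conjecture 1 was checked by computer in \cite{IS} up to rank $30$ (Fact \ref{small}), and we rely on that check. For types $A_l$ and $B_l$, the quotient $N_P/(1-t)$ is a Jacobi polynomial with parameters $(1,1)$ and $(1,0)$, respectively. So the conjecture is a relative of Stieltjes' conjecture on Legendre polynomials, which was recently proved by Deng \cite{De}. Nguyen-Dang extended Deng's method to Jacobi polynomials. His results \cite[Theorems 1.3, 1.5, Corollary 1.7]{ND} give irreducibility for type $A_l$ in every rank. For {\it sufficiently large} $l$, they also give irreducibility for type $B_l$ and the groups $\Gamma_{A_l}$ and $\Gamma_{B_l}$. What is new here is that these statements hold in every rank, and everything concerning type $D_l$, where $\Phi_P$ is not a Jacobi polynomial.

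We outline the proof. In \S2 we express the three infinite series by Legendre polynomials. In the manner of Holt and Wahab (\cite{W}), we find Eisenstein factors, which force a reducible $\Phi_P$ to have a factor of small degree. In \S3 we exclude such a factor by estimating the norm of a {\it polynomial of the second kind} at one of its zeros.

The idea of comparing real and $p$-adic estimates through this polynomial is due to Deng, and Lemma \ref{padic} has close counterparts in \cite{De,ND}. Those papers estimate the resultant of two factors by means of the Jacobi differential equation. For type $D_l$ the discriminant contains sporadic large primes (such as $593$ for $D_5$), so we estimate the norm instead. This needs only orthogonality to polynomials of degree at most $l-4$. The resulting inequality is strong enough to start at rank $31$, exactly where the check in \cite{IS} stops.

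Theorem \ref{irr} is proved in \S4, and Theorem \ref{gal} in \S5 and \S6. There we obtain cycles from ramification and primitivity from primes in progressions, following \cite{CH,ND}. Appendix II treats the Galois groups in small rank.

\section{Legendre expressions and Eisenstein factors}

In \S2 and \S3, $P$ is of type $A_l$, $B_l$ or $D_l$. We set
\[
(M,n):=(tN_{A_l},\,l+1),\quad (N_{B_l},\,l),\quad (N_{D_l},\,l),
\]
respectively, and assume $n\ge5$. Then $M=\sum_k m_kt^k\in\Z[t]$ is primitive of degree $n$. Put $x:=1-2t$, and let
\[
L_j:=\sum_{k=0}^j(-1)^k\frac{(j+k)!}{(j-k)!\,k!^2}\,t^k
\]
be the $j$th Legendre polynomial in $x$. The $L_j$ are orthogonal on $0\le t\le1$, and $(j+1)L_{j+1}=(2j+1)xL_j-jL_{j-1}$. For a prime $p$, we denote by $v$ any extension of the valuation $v_p$ to $\overline\Q$.

\begin{proposition}\label{leg}
For types $A_l$, $B_l$ and $D_l$, respectively, we have
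\begin{align}
M&=\frac{L_{n-2}-xL_{n-1}}{2n}=\frac{L_{n-2}-L_n}{2(2n-1)},\label{A}\\
M&=\frac{L_n+L_{n-1}}2,\label{B}\\
M&=\frac{((3n-4)x+n)L_{n-1}+(nx+4-n)L_{n-2}}{4n}\label{D}\\
&=\frac{(3n-4)L_n+(n+2)L_{n-2}}{4(2n-1)}+\frac{(3n-4)L_{n-1}+(n-2)L_{n-3}}{4(2n-3)}.\notag
\end{align}
\end{proposition}

\begin{proof}
For type $A_l$, Table A gives $dM/dt=L_{n-1}$, and we integrate. Formula \eqref{B} follows by comparing coefficients. For type $D_l$, substitute \eqref{B} into the identity
\[
N_{D_l}=\tfrac{l-2}{2l-1}N_{B_l}+\big(\tfrac{l+1}{2l-1}-t\big)N_{B_{l-1}}
\]
of \cite[\S6]{IS}. The recurrence converts each expression into the other.
\end{proof}

The three types therefore share two properties.

\smallskip
(a) $M=\sum_{j=n-3}^nc_jL_j$ with $\sum|c_j|\le1$. Hence $\int_0^1M(u)u^kdu=0$ for $k\le n-4$.

(b) $M=fL_j+hL_{j-1}$ for some $j\ge2$, where $f,h$ have degree at most $1$ and no common zero. (In \eqref{D}, the resultant of the two linear factors is $\pm4(n-2)^2$.)

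\begin{lem}\label{half}
Let $p$ be a prime with $n/2<p\le n-2$.

{\rm i)} $M\equiv x^pM_0\pmod p$, where $M_0\in\Z_{(p)}[t]$ and $\deg M_0<p$.

{\rm ii)} The zeros $\alpha$ of $\Phi_P$ with $v(1-2\alpha)>0$ are the zeros of one irreducible factor over $\Q_p$. Its degree $e$ satisfies $e\ge p-1$ and $\deg\Phi_P-e\le n-1-p$.

{\rm iii)} We have $e=p$ for type $B_l$, and for type $D_l$ if $p\ne n-4$.
\end{lem}

\begin{proof}
Schur's congruence states that $L_{p+r}\equiv x^pL_r\pmod p$ for odd $p$ and $0\le r<p$ (see \cite{W} or \cite[(3.22)]{De}). Applied to the first expressions in \eqref{A}--\eqref{D}, it gives i).

At $x=0$ we have $L_{2k+1}=0$ and $L_{2k}=\lambda_{2k}:=(-4)^{-k}\binom{2k}k$. Moreover $v_p(\lambda_{2k})$ is $0$ for $2k<p$, and $1$ for $p\le2k<2p$. The values of $M$ at $x=0$ are as follows.
\[
\begin{array}{c|ccc}
&A_l&B_l&D_l\\\hline
n\text{ even}&\lambda_{n-2}/2n&\lambda_n/2&(4-n)\lambda_{n-2}/4n\\
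n\text{ odd}&0&\lambda_{n-1}/2&\lambda_{n-1}/4
\end{array}
\]
Each non-zero entry has valuation $1$. Since $M\not\equiv0\pmod p$, the Newton polygon of $M$ in the variable $x$ begins with an edge of height $1$ and length $e\ge p$. This gives the required factor, and $\deg\Phi_P\le n-1$.

In the remaining case (type $A_l$, $n$ odd) we use $M/x$, whose value at $x=0$ is $-\lambda_{n-1}/2$. Then $e\ge p-1$ and $\deg\Phi_P=n-3$. This proves ii).

For types $B_l$ and $D_l$, the value of $M_0$ at $x=0$ is read from the same table, with $n$ replaced by $r=n-p\in[2,p-1]$. It is a unit unless the type is $D_l$ and $r=4$. This proves iii).
\end{proof}

We also use the following standard statement at $t=\infty$.

\begin{lem}\label{infty}
Let $f\in\Z[t]$ have simple zeros, and let $p$ divide its leading coefficient exactly once. Suppose that $\bar f:=f\bmod p$ is non-zero of degree $\deg f-e$. Then $f$ has an irreducible factor of degree $e$ over $\Q_p$ whose zeros are not $p$-integral. If moreover $\bar f$ is separable, and $e$ is a prime or is prime to $p$, then the Galois group of $f$ contains an $e$-cycle.
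\end{lem}

\begin{proof}
The Newton polygon ends with an edge of length $e$ and height $1$. The inertia group is transitive on the corresponding $e$ zeros. If $\bar f$ is separable, it fixes the other zeros by Hensel's lemma. If $p\nmid e$, it acts through a cyclic group. If $e$ is a prime, any transitive group of degree $e$ contains an $e$-cycle.
\end{proof}

\section{A norm inequality for factors of small degree}

Put $W_n:=\prod_{p\le n/2}p^{\lfloor\log_pn\rfloor}$, the product being over primes.

\begin{theorem}\label{key}
Let $n\ge31$. If $\Phi_P$ has an irreducible factor over $\Q$ of degree $d\le n/2-1$, then
\begin{equation}\label{keyineq}
5^{(n-3-d)/2}\le\sqrt{2n}\;W_n .
\end{equation}
\end{theorem}

Let $g\in\Z[t]$ be this factor, taken primitive with leading coefficient $a>0$. Its zeros $\alpha_1,\dots,\alpha_d$ lie in $(0,1)\setminus\{1/2\}$, and $\alpha$ denotes any one of them. The polynomial of the second kind attached to $M$ is
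\begin{equation}\label{U}
U(t):=\int_0^1\frac{M(t)-M(u)}{t-u}\,du=\sum_{k=1}^nm_k\sum_{j=1}^k\frac{t^{k-j}}j .
\end{equation}

\begin{lem}\label{real}
We have
\[
0<|U(\alpha)|\le\sqrt{\frac{\pi}{2(n-4)}}\cdot\frac1{\sqrt{\alpha(1-\alpha)}}.
\]
\end{lem}

\begin{proof}
Let $U_j$ be attached to $L_j$ as in \eqref{U}. Since $\int_0^1L_j\,dt=0$ for $j\ge1$, the $U_j$ satisfy the Legendre recurrence, with $U_0=0$ and $U_1=-2$. Hence $L_jU_{j-1}-L_{j-1}U_j=2/j$. For the same reason, (b) gives $U=fU_j+hU_{j-1}$. So $M(\alpha)=U(\alpha)=0$ would imply $f(\alpha)=h(\alpha)=0$, contrary to (b).

For $x\notin[-1,1]$, the Legendre function of the second kind is given by the formulae of Neumann and Heine (\cite[\S\S15.33--15.34]{WW}):
\[
Q_j(x)=-\frac12\int_0^1\frac{L_j(u)}{t-u}\,du=\int_0^\infty\big(x+\sqrt{x^2-1}\,\cosh\varphi\big)^{-j-1}d\varphi .
\]
In the first integral $L_j$ is regarded as a polynomial in $t$. By (a),
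\[
U(t)=M(t)\log\frac t{t-1}+2\sum_jc_jQ_j(x).
\]
Let $t$ tend to $\alpha$ from the upper half-plane, and write $1-2\alpha=\cos\theta$ with $0<\theta<\pi$. The first term tends to $0$. Substituting $\tan w=\sin\theta\sinh\varphi$ and using $\cos w\le e^{-w^2/2}$, we bound the limit of $|Q_j(x)|$ by
\[
\int_0^\infty\frac{d\varphi}{(1+\sin^2\theta\sinh^2\varphi)^{(j+1)/2}}\le\frac1{\sin\theta}\int_0^{\pi/2}\cos^{j-1}w\,dw\le\frac1{\sin\theta}\sqrt{\frac\pi{2(j-1)}} .
\]
It remains to note that $j\ge n-3$ and $\sin\theta=2\sqrt{\alpha(1-\alpha)}$.
\end{proof}

Let $E$ be $\operatorname{lcm}(1,\dots,n)$ divided by the product of the primes in $(n/2,n-2]$. At most one of $n-1$ and $n$ is a prime, so $E\le nW_n$.

\begin{lem}\label{padic}
The rational number $\prod_{i=1}^dE\,U(\alpha_i)$ is an integer divisible by $a^{n-2-d}$.
\end{lem}

\begin{proof}
Fix a prime $p$. Gauss's lemma gives $v_p(a)=\sum_i\max\{0,-v(\alpha_i)\}$. So it suffices to show that
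\[
v\big(E\,U(\alpha)\big)\ge(n-2-d)\max\{0,-v(\alpha)\}.
\]

{\bf Case I:} $v(\alpha)\ge0$. By \eqref{U}, the claim is clear unless $n/2<p\le n-2$. For such $p$, Lemma \ref{half} i) gives $M\equiv(1-2t^p)M_0$ with $\deg M_0<p$. Only the terms with $j=p$ in \eqref{U} have $p$ in the denominator. Therefore
\[
pU\equiv\sum_{k\ge p}m_kt^{k-p}\equiv-2M_0,\qquad\text{and so}\qquad x^p\cdot pU\equiv-2M\pmod p .
\]
Since $d<p-1$, Lemma \ref{half} ii) shows that $v(1-2\alpha)=0$. Putting $t=\alpha$, we obtain $v(U(\alpha))\ge0$.

{\bf Case II:} $v(\alpha)=-s<0$. Since $\alpha$ has degree at most $d$ over $\Q_p$, we have $ds\ge1$. There is an identity of Laurent polynomials
\[
M(t)\sum_{j=1}^{2n-3}\frac{t^{-j}}j=U(t)+\sum_{k\ge0}r_kt^{-k-1},\qquad r_k:=\sum_{i+k+1\le2n-3}\frac{m_i}{i+k+1}.
\]
For $k\le n-4$, the last sum runs over all $0\le i\le n$. Then $r_k=\int_0^1M(u)u^kdu=0$ by (a). Putting $t=\alpha$, we obtain
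\[
v(U(\alpha))\ge(n-2)s-\lfloor\log_p(2n-3)\rfloor .
\]
We have $\lfloor\log_p(2n-3)\rfloor\le v_p(E)+1$. Indeed, for $n/2<p\le n-2$ this holds because $p^2>2n$, and for the other primes $v_p(E)=\lfloor\log_pn\rfloor$. Hence $v(E\,U(\alpha))\ge(n-2)s-1\ge(n-2-d)s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We have $\prod_i\alpha_i(1-\alpha_i)=|g(0)g(1)|/a^2\ge a^{-2}$. So Lemmas \ref{real} and \ref{padic} give
\[
a^{n-2-d}\le\prod_{i=1}^d|E\,U(\alpha_i)|\le a\Big(nW_n\sqrt{\frac\pi{2(n-4)}}\Big)^d\le a\big(\sqrt{2n}\,W_n\big)^d ,
\]
where the last step uses $\pi n\le4(n-4)$.

We finish with a classical bound of integer Chebyshev type. The maximum of $|t^2(1-t)^2(1-2t)|$ on $[0,1]$ is $5^{-5/2}$, attained where $t(1-t)=1/5$. The resultant of this polynomial with $g$ is a non-zero integer. Hence $a^55^{-5d/2}\ge1$, that is, $a\ge5^{d/2}$. This gives \eqref{keyineq}.
\end{proof}

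\section{Proof of Conjecture 1}

We use two known results. Here $\vartheta$ and $\psi$ are Chebyshev's functions.

\begin{fact}[{\cite[Remark 1.2]{IS}}]\label{small}
Conjecture 1 holds for $A_l$, $B_l$ and $D_l$ with $l\le30$, and for all exceptional and non-crystallographic types.
\end{fact}

\begin{fact}[\cite{Na}, {\cite[Theorems 4, 9, 13]{RS}}]\label{primes}
For $y\ge25$ there is a prime in $(y,6y/5)$. For $y>0$ we have $\vartheta(y)<1.01624\,y$ and $\psi(y)-\vartheta(y)<1.4262\sqrt y$. For $y\ge563$ we have $\vartheta(y)>y(1-1/(2\log y))$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{irr}]
By Fact \ref{small}, we may assume that $P$ is of type $A_l$, $B_l$ or $D_l$ and that $n\ge31$. Suppose that $\Phi_P$ is reducible, and let $d$ be the least degree of an irreducible factor.

Let $p$ be the largest prime not exceeding $n-2$. Then $p>5(n-2)/6$, by Fact \ref{primes} (for $n=31$ we have $p=29$). The $p$-adic factor of Lemma \ref{half} ii) divides one irreducible factor of $\Phi_P$ over $\Q$. Hence $d\le n-1-p$, that is,
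\begin{equation}\label{gap}
n-3-d\ge p-2 .
\end{equation}
In particular $d\le n/2-1$, so \eqref{keyineq} holds. We derive a contradiction.

\smallskip
{\bf Case I:} $n\ge150$. We have $\log W_n=\vartheta(n/2)+\psi(n)-\vartheta(n)$ and $p-2>(5n-22)/6$. So \eqref{keyineq} implies
\[
0.6705\,n-2.96<0.5082\,n+1.4262\sqrt n+\tfrac12\log 2n .
\]
At $n=150$ the left side exceeds $97.6$ and the right side is less than $96.6$. Dividing by $n$, we see that the inequality fails for all larger $n$ as well.

\smallskip
{\bf Case II:} $31\le n\le149$. For $n=38$ we first improve \eqref{gap}. By Table A, in all three types the prime $41$ divides $m_k$ for $6\le k\le38$, and divides $m_{38}$ exactly once. By Lemma \ref{infty}, $\Phi_P$ has an irreducible factor of degree at least $33$. Hence $d\le4$ and $n-3-d\ge31$.

In the other rows of the following table, the second column comes from \eqref{gap}. Since $W_n$ is non-decreasing, the last column is evaluated at the upper end of each range.
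\[
\begin{array}{c|c|c|c}
n&n-3-d\ \ge&\log5^{(n-3-d)/2}\ >&\log(\sqrt{2n}\,W_n)\ <\\\hline
31\text{--}32&27&21.7&19.0\\
33\text{--}37&29&23.3&21.9\\
38&31&24.94&24.84\\
39\text{--}48&35&28.16&28.09\\
49\text{--}61&45&36.2&33.6\\
62\text{--}81&57&45.8&42.6\\
82\text{--}117&77&61.9&58.1\\
118\text{--}149&111&89.3&83.8
\end{array}
\]
Every row contradicts \eqref{keyineq}. This completes the proof of Theorem \ref{irr}.
\end{proof}

\section{Galois groups for types $A_l$}

In this section we prove Theorem \ref{gal} i). By a cycle we mean a permutation with at most one non-trivial orbit.

\begin{fact}[Jordan; {\cite[Theorem 1.2]{J}}]\label{jones}
Let $\Gamma\subset\Sym_m$ be primitive, not containing $\Alt_m$, and let $\Gamma$ contain a cycle of length $k\ge2$. Then $k\ge4$ and $k\ge m-2$. If $k=m-2$, then $m-1$ is a prime power $q$ and $\Gamma\subset\mathrm{P\Gamma L}_2(q)$.
\end{fact}

We also use the following observation.

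\smallskip
$(*)$ {\it If a transitive group with blocks of size $b$ contains a cycle of length $k\ge b$, then $b$ divides $k$.}
\smallskip

Indeed, if $k>b$, then the cycle moves every block that meets its support. Such a block contains no fixed point, so the support is a union of blocks.

\begin{lem}\label{cyc}
Put $K(l):=\{(2l+1-p)/2\mid p\text{ prime},\ l+2\le p\le2l-1\}$. For each $k\in K(l)$, the group $\Gamma_{A_l}$ contains a $2k$-cycle.
\end{lem}

\begin{proof}
The polynomial $f:=N_{A_l}/(1-t)$ equals $-\frac1{l(l+1)}\,dL_l/dt$. Thus
\[
f=\sum_{j=0}^{l-1}\frac{(l+j+1)!\,(-t)^j}{l(l+1)\,(l-1-j)!\,j!\,(j+1)!}.
\]
For $p=2l+1-2k$, the leading coefficient has valuation $1$, and $\deg\bar f=p-l-2=\deg f-2k$. We have $f(0)=1$, $f(1)=\pm1$ and
\[
t(1-t)f''+2(1-2t)f'+(l-1)(l+2)f=0 .
\]
Since $\deg\bar f<p$, this equation excludes multiple zeros of $\bar f$. As $2k<p$, Lemma \ref{infty} applies.
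\end{proof}

\begin{lem}\label{ap}
Let $y\ge21$ and $b\ge2$ be integers. Then $(y,3y/2]$ contains two primes which are not congruent modulo $2b$.
\end{lem}

\begin{proof}
For $y\le1318$, the interval contains twin primes $p,p+2$, with $p$ among
\[
29,\ 41,\ 59,\ 71,\ 101,\ 149,\ 197,\ 281,\ 419,\ 617,\ 881,\ 1319 .
\]
Let $y>1318$, and give each prime the weight $\log p$. By Fact \ref{primes}, the primes of the interval have total weight greater than $0.38\,y$. Choose a divisor $q$ of $2b$ which is $4$ or an odd prime. We show that these primes do not lie in one class modulo $q$.

For $q=3,4,5$ we use the bound $|\vartheta(z;q,c)-z/\varphi(q)|<0.4\,z/\log z$, valid for $z\ge10^3$ and $(c,q)=1$ (\cite[Corollary 1.7]{BMOR}). The weight of each reduced class then differs from $y/2\varphi(q)$ by less than $0.145\,y$. So both classes occur for $q=3,4$, and each class has weight less than $0.27\,y$ for $q=5$.

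Let $q\ge7$. If $y\ge6q^2$, then by the Brun--Titchmarsh inequality (\cite[Theorem 2]{MV}) a class contains at most $y/\big((q-1)\log(y/2q)\big)$ primes of the interval. Its weight is then at most $2y/(q-1)\le y/3$. If $y<6q^2$, its weight is at most
\[
(y/2q+1)\log(3y/2)\le\big(\sqrt{3y/2}+1\big)\log(3y/2)<0.3\,y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gal} {\rm i)}]
Let $\bar\Gamma\subset\Sym_m$ be the group induced on the $m$ pairs $\{\alpha,1-\alpha\}$. It is transitive by Theorem \ref{irr}. A $2k$-cycle in $C_2\wr\Sym_m$ induces a $k$-cycle in $\bar\Gamma$, and its $k$th power is an element of weight $k$ in $C_2^m$. We claim that the following three conditions suffice.

\smallskip
(1) Each divisor $b$ of $m$ with $1<b<m$ fails to divide some $k\in K(l)$ with $k\ge b$.

(2) $K(l)$ contains $2$, $3$, or an element of $[2,m-3]$.

(3) $K(l)$ contains an odd and an even number.
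\smallskip

By (1) and $(*)$, $\bar\Gamma$ is primitive. It contains $\Alt_m$ by (2) and Fact \ref{jones}, and it equals $\Sym_m$ by (3). By (3) again, the $\Sym_m$-stable subgroup $\Gamma_{A_l}\cap C_2^m$ contains an element of weight strictly between $0$ and $m$. Hence it contains all elements of weight $2$. It also contains an element of odd weight, so it is all of $C_2^m$. This proves the claim.

Let $l\ge20$. The primes in $(l+1,3(l+1)/2]$ give elements $k\ge(l-1)/4\ge m/2$ of $K(l)$. By Lemma \ref{ap}, these are not all congruent modulo any $b\ge2$. This gives (1) and (3). By Fact \ref{primes} there is a prime in $(l+8,2l-3]$, which gives (2). The ranks $l\le19$ are treated in Appendix II.
\end{proof}

\section{Galois groups for types $B_l$ and $D_l$}

For $r,r'\in\Q^\times$ we write $r\doteq r'$ if $r/r'$ is a square.

\begin{proposition}\label{disc}
{\rm i)} For $l\ge3$, $\disc\Phi_{B_l}\doteq2^{l-1}\,l!$.

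{\rm ii)} For $l\ge5$, $\disc\Phi_{D_l}\doteq2^l\,(l-2)!\,\nu$, where $\nu$ is a non-zero norm from the field $\Q\big(\sqrt{-l(3l-4)}\big)$.
\end{proposition}

\begin{proof}
The discriminants are positive, because all zeros are real. Their classes modulo squares do not change if we restore the factor $1-t$, multiply by a constant, or pass to the variable $x$. In this proof, all polynomials, derivatives and resultants are taken in $x$.

Put $\rho_j:=|\Res(L_j,L_{j-1})|$. The recurrence gives $\rho_j\doteq(j(j-1))^{j-1}\rho_{j-1}$. Hence $\rho_j\doteq(2\lfloor j/2\rfloor)!$. For a polynomial $F$ of degree $l$ with leading coefficient $c>0$ and real zeros $\xi$, we have $\disc F=c^{l-2}\prod|F'(\xi)|$. We use the standard formulae
\[
(1-x^2)L_j'=j(L_{j-1}-xL_j),\qquad(1-x^2)L_{j-1}'=j(xL_{j-1}-L_j).
\]

{\bf Type} $B_l$. Let $F=L_l+L_{l-1}$. Then $(1-x)F'=l(L_{l-1}-L_l)$, so that $(1-\xi)F'(\xi)=2lL_{l-1}(\xi)$. Moreover $\prod|1-\xi|=2/c$ and $\prod|L_{l-1}(\xi)|=\rho_l/c^{l-1}$. Therefore $\disc F=2^{l-1}l^l\rho_l\doteq2^{l-1}l!$.

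{\bf Type} $D_l$. Let $F=fL_{l-1}+hL_{l-2}$, with $f=(3l-4)x+l$ and $h=lx+4-l$, as in \eqref{D}. Then
\[
(1-x)F'=l\big\{(l-2-(3l-4)x)L_{l-1}+((l-2)x+l)L_{l-2}\big\}.
\]
Eliminating $L_{l-1}$ at a zero $\xi$ of $F$, we obtain
\begin{gather}
f(\xi)(1-\xi)F'(\xi)=2l\,q(\xi)L_{l-2}(\xi),\label{elim}\\
q:=(l-1)(3l-4)x^2+2(3l-4)x+l^2-3l+4 .\notag
\end{gather}
The discriminant of $q$ is $-4l(3l-4)(l-2)^2$. Let $z$ be a zero of $q$, and let $x_0$ be the zero of $f$. Then $h(x_0)=-4(l-2)^2/(3l-4)$. By Theorem \ref{irr}, $F(x_0)\ne0$, so $\lambda:=|L_{l-2}(x_0)|\ne0$. Taking products over the $l$ zeros $\xi$, we find
\begin{align*}
\textstyle\prod|1-\xi|&=4l/c,&\textstyle\prod|f(\xi)|&=4(l-2)^2(3l-4)^{l-1}\lambda/c,\\
\textstyle\prod|q(\xi)|&=(l-1)^l(3l-4)^l|F(z)|^2/c^2,&\textstyle\prod|L_{l-2}(\xi)|&=(3l-4)^{l-2}\lambda\rho_{l-1}/c^{l-2}.
\end{align*}
So \eqref{elim} gives
\[
\disc F=\frac{2^{l-4}(l-1)^l\rho_{l-1}}{(l-2)^2}\cdot\big(l(3l-4)\big)^{l-1}|F(z)|^2 .
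\]
Here $(l-1)^l\rho_{l-1}\doteq(l-2)!$, and both $l(3l-4)$ and $|F(z)|^2$ are norms from $\Q(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gal} {\rm ii), iii)}]
Let $P=B_l$ or $D_l$ with $l\ge16$. There is a prime $p$ with $l/2<p\le l-5$: use Fact \ref{primes} for $l\ge50$, and one of $11,17,23,29$ otherwise. By Lemma \ref{half} iii), $p$ divides the order of $\Gamma_P\subset\Sym_{l-1}$. Since $2p>l-1$, the group contains a $p$-cycle. It is transitive by Theorem \ref{irr}, hence primitive by $(*)$. By Fact \ref{jones} it contains $\Alt_{l-1}$. The same inclusion for $l\le15$, and the remaining types, are treated in Appendix II.

It remains to see when the discriminant is not a square. For $B_l$ with $l\ge3$, it has odd valuation at an odd prime in $(l/2,l]$. For $D_l$, a prime satisfying \eqref{test} is inert in $\Q(\sqrt{-l(3l-4)})$. Hence $v_p(\nu)$ is even and $v_p(\disc\Phi_{D_l})$ is odd.
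\end{proof}

\begin{fact}[\cite{O}]\label{qrh}
No Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{gal} {\rm iv)}]
Let $\chi$ be the quadratic character of $\Q(\sqrt{-l(3l-4)})$. Its conductor is at most $12l^2$. Fact \ref{qrh} and the explicit formula (\cite[\S19]{Da}) give
\[
\sum_{l/2<p\le l-2}\chi(p)\log p=O(l^{7/8}\log^2l)
\]
with an absolute constant. The ramified primes have total weight $O(\log l)$. So if no prime of this interval were inert, the sum would be $(1/2+o(1))\,l$. Hence for large $l$ one of these primes is inert, and it satisfies \eqref{test}.
\end{proof}

\section{Appendix I}

The following formulae are taken from \cite[\S3 and Appendix I]{IS}.

\medskip
\centerline{\bf Table A: the coefficient of $(-t)^k$ in $N_P$, $0\le k\le l$}
\begin{gather*}
A_l:\ \frac{(l+k)!}{(l-k)!\,k!\,(k+1)!},\qquad\qquad B_l:\ \frac{l\,(l+k-1)!}{(l-k)!\,k!^2},\\
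D_l:\ \frac{(l+k-3)!}{(l-k)!\,k!^2}\big\{l(l-1)(l+k-2)+(l-2)k(k-1)\big\}.
\end{gather*}

\centerline{\bf Table B: the polynomials $\Phi_P$}
\[
\begin{array}{c|l}
E_6&1-35t+265t^2-770t^3+950t^4-418t^5\\
E_7&1-62t+715t^2-3212t^3+6721t^4-6578t^5+2431t^6\\
E_8&1-119t+2016t^2-13104t^3+41223t^4-67137t^5+54418t^6-17342t^7\\
F_4&1-23t+78t^2-66t^3\\
H_3&1-14t+21t^2\\
H_4&1-59t+248t^2-232t^3\\
I_2(p)&1-(p-1)t\qquad(p\ge4,\ G_2=I_2(6))
\end{array}
\]

\section{Appendix II}

We complete the proof of Theorem \ref{gal} in small rank. All the groups are transitive by Theorem \ref{irr}. There is nothing to prove if $\deg\Phi_P\le2$.

\medskip
\noindent{\bf I. Types $A_l$, $5\le l\le19$.}
For $l=5,6$, $\Phi_P$ is proportional to $21x^4-14x^2+1$ and $33x^4-30x^2+5$. An irreducible quartic $ax^4+bx^2+c$ has group $C_2\wr\Sym_2$ when neither $ac$ nor $ac(b^2-4ac)$ is a square, and this holds in both cases. For the other ranks we have the following sets.
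\[
\begin{array}{c|ccccccc}
l&7&8&9&10&11&12&13\\\hline
K(l)&1,2&2,3&1,3,4&1,2,4&2,3,5&1,3,4&2,4,5
\end{array}
\]
\[
\begin{array}{c|cccccc}
l&14&15&16&17&18&19\\\hline
K(l)&3,5,6&1,4,6,7&1,2,5,7&2,3,6,8&3,4,7&1,4,5,8
\end{array}
\]
Conditions (1)--(3) of \S5 hold, except for (1) when $l=10$. In that case $\Phi_P$ is proportional to $4199y^4-7956y^3+4914y^2-1092y+63$, where $y=x^2$. This quartic has an Eisenstein cubic factor over $\Q_7$. So $\bar\Gamma\subset\Sym_4$ contains a $3$-cycle and is primitive, which is all that (1) was used for.

\medskip
\noindent{\bf II. Types $B_l$ and $D_l$, $l\le15$.}
We show that $\Gamma_P\supset\Alt_{l-1}$. For $B_4$ this is transitivity. For $l\ge5$, the order of $\Gamma_P$ is divisible by the following prime $r$.
\[
\begin{array}{c|ccccccccccc}
l&5&6&7&8&9&10&11&12&13&14&15\\\hline
r&3&3&5&5&5&7&7&7&7&11&11
\end{array}
\]
This follows from Lemma \ref{half} iii), except in the following cases.
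\begin{itemize}
\item For $D_9$, $D_{11}$ and $D_{15}$, apply Lemma \ref{infty} to $N_P$ with $p=l+2$. The reduction has degree $4$, so $e=l-4=r$.
\item For $\Phi_{B_6}=1-35t+280t^2-840t^3+1050t^4-462t^5$, apply it with $p=3$.
\item The $7$-adic Newton polygon of $\Phi_{D_6}=1-29t+206t^2-574t^3+686t^4-294t^5$ has an edge of length $3$ and height $2$.
\end{itemize}
Since $2r>l-1$, the group contains an $r$-cycle and is primitive. Fact \ref{jones} now settles all ranks except $7$ and $10$.

For $l=10$, the only alternative is $\Gamma_P\subset\mathrm{P\Gamma L}_2(8)\subset\Alt_9$. This is excluded by Proposition \ref{disc}, since $p=7$ satisfies \eqref{test} for $D_{10}$.

For $l=7$ we have
\begin{align*}
\Phi_{B_7}&=1-48t+540t^2-2400t^3+4950t^4-4752t^5+1716t^6,\\
\Phi_{D_7}&=1-41t+415t^2-1720t^3+3390t^4-3162t^5+1122t^6 .
\end{align*}
Their reductions $1-4t+t^2-2t^3\pmod{11}$ and $1+t+t^2-t^3\pmod3$ are separable. So Lemma \ref{infty} gives a $3$-cycle in each case, and Fact \ref{jones} applies.

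\medskip
\noindent{\bf III. Exceptional and non-crystallographic types.}
The cubics $\Phi_{F_4}$ and $\Phi_{H_4}$ have the non-square discriminants $121800$ and $22141728$.

The reductions $\Phi_{E_6}\equiv1+3t-t^2+9t^3\pmod{19}$ and $\Phi_{E_8}\equiv(1-t)^2-5t^5\pmod{13}$ are separable. So Lemma \ref{infty} gives a transposition in each case. The degrees $5$ and $7$ are prime, so the groups are symmetric.

For $E_7$, Lemma \ref{infty} gives a $5$-cycle with $p=11$. It gives a $3$-cycle with $p=13$, where the reduction is $1+3t-t^3$. Hence $\Gamma_{E_7}\supset\Alt_6$. Finally, $\Phi_{E_7}\equiv1+t+\dots+t^6\pmod3$ is irreducible. This gives a $6$-cycle, and so $\Gamma_{E_7}=\Sym_6$.

\begin{thebibliography}{BMOR}
\bibitem[BMOR]{BMOR} M. A. Bennett, G. Martin, K. O'Bryant and A. Rechnitzer: Explicit bounds for primes in arithmetic progressions, Illinois J. Math. 62 (2018), 427--532.
\bibitem[Be]{Be} D. Bessis: The dual braid monoid, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 647--683.
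\bibitem[CH]{CH} J. Cullinan and F. Hajir: On the Galois groups of Legendre polynomials, Indag. Math. 25 (2014), 534--552.
\bibitem[Da]{Da} H. Davenport: Multiplicative Number Theory, 3rd ed., Springer, 2000.
\bibitem[De]{De} Z. Deng: A proof of the irreducibility conjecture for Legendre polynomials, arXiv:2609.22336.
\bibitem[IS]{IS} T. Ishibe and K. Saito: Zero loci of skew-growth functions for dual Artin monoids, arXiv:1603.04532.
\bibitem[J]{J} G. A. Jones: Primitive permutation groups containing a cycle, Bull. Aust. Math. Soc. 89 (2014), 159--165.
\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan: The large sieve, Mathematika 20 (1973), 119--134.
\bibitem[Na]{Na} J. Nagura: On the interval containing at least one prime number, Proc. Japan Acad. 28 (1952), 177--181.
\bibitem[ND]{ND} K.-H. Nguyen-Dang: Arithmetic of Jacobi polynomials, arXiv:2611.35364.
\bibitem[O]{O} OpenAI: The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
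\bibitem[RS]{RS} J. B. Rosser and L. Schoenfeld: Approximate formulas for some functions of prime numbers, Illinois J. Math. 6 (1962), 64--94.
\bibitem[W]{W} J. H. Wahab: New cases of irreducibility for Legendre polynomials, Duke Math. J. 19 (1952), 165--176.
\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson: A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}

\end{document}
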